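\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gtop}{\gamma_4^{\mathrm{top}}}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}
\title[Many counterexamples to Batson's conjecture]{Many counterexamples to Batson's conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batson's conjecture on the smooth non-orientable $4$-ball genus fails for almost every torus knot whose smaller parameter is even. In the locally flat category it fails by an unbounded amount: every torus knot bounds a punctured Klein bottle, and every torus knot with two odd parameters bounds a M\"obius band.
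\end{abstract}

\maketitle

Batson proposed that the smallest non-orientable surface in the $4$-ball bounded by a torus knot is found by repeatedly pinching neighbouring strands. Lobb~\cite{lobb} disproved this with the knot $T_{4,9}$. We show that failure is typical when the smaller parameter is even, so that asymptotically at least a third of all torus knots are counterexamples (Theorem~\ref{thm:smooth}). We also show that if locally flat surfaces are allowed, then first Betti number~$2$ suffices for every torus knot (Theorem~\ref{thm:flat}).

\section*{The conjecture.}

For a knot $K\subset S^3$, let $\gamma_4(K)$ be the least first Betti number of a smooth connected non-orientable surface in $B^4$ bounded by $K$. Let $\gtop(K)$ be its locally flat analogue. A primitive vector $v=(p,q)\in\Z^2$ determines a knot $T_v=T_{p,q}$ on the standard torus. A \emph{pinch} is surgery along a band in this torus joining two adjacent strands, and $\vartheta(T_{p,q})$ denotes the number of pinches that it takes to reach the unknot. Then $\gamma_4\leq\vartheta$ for non-trivial torus knots, and Batson's conjecture \cite{batson} is that equality holds.

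A primitive vector $v$ with positive entries is in exactly one way a sum $s+t$ of non-negative integer vectors with $\det(s,t)=\pm1$. We call $s$ and $t$ the \emph{parents} of $v$. Unless $v=(1,1)$, we may order them so that $s-t$ is non-negative. If $T_v$ is non-trivial, a pinch turns it into $T_{s-t}$ \cite[Lemmas~2.1 and~2.2]{jvc}. Repeating this gives the \emph{pinch sequence}
\[
v=v_n,\ v_{n-1},\ \dots,\ v_1,\ v_0,\qquad n=\vartheta(T_v).
\]

Batson proved his conjecture for $T_{2k,2k-1}$, where $\gamma_4=k-1$, and Jabuka and Van Cott \cite{jvc} proved it for many more families. After Lobb's example, Tairi showed that it fails for $T_{4,11}$ (see \cite{bkst}). For $k\geq2$, Longo \cite{longo} showed that it fails for $T_{4k,(2k\pm1)^2}$, and Sinha \cite{sinha} that it fails for $T_{4k,(2k\pm1)^2+4k-2}$. Any knot that pinches to a counterexample is another one \cite{jvc}, and as far as we know this accounts for all earlier counterexamples. They all have $p$ even and $p<q$, and they miss whole intervals of slopes. For instance, none has $7/13<p/q<7/8$.

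In the locally flat category, Feller and Golla \cite{fg} proved that $\gtop(T_{2k,2k-1})\leq k-2$ for $k\geq5$. They asked whether $T_{10,9}$ bounds a locally flat punctured Klein bottle, and whether some torus knot bounds a locally flat M\"obius band but no smooth one. Binns, Kang, Simone and Tru\"ol \cite[Question~3]{bkst} asked whether there is an even $p\geq4$ such that $T_{p,q}$ bounds a locally flat M\"obius band for infinitely many $q$. We shall see that the answer to each of these three questions is yes.

\section*{Smooth counterexamples.}

Let $\cP$ be the set of coprime pairs $(p,q)$ with $p$ even and $0<p<q$. For $(p,q)\in\cP$ put
\[
c=2\lfloor q/p\rfloor+1 .
\]
We say that $(p,q)$ has a \emph{long run} if some $c$ consecutive terms of the sequence
\[
v_n-v_{n-1},\ \dots,\ v_2-v_1
\]
are equal.

\begin{theorem}\label{thm:smooth}
If $(p,q)\in\cP$ has a long run, then $\gamma_4(T_{p,q})\leq\vartheta(T_{p,q})-1$. Among the pairs in $\cP$ with $q\leq X$, the proportion that have a long run tends to $1$ as $X\to\infty$. In particular, the counterexamples to Batson's conjecture have lower density at least $1/3$ among all torus knots, ordered by their larger parameter.
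\end{theorem}

The idea is that a run of pinches can be exchanged for the same number of other bands, which also tie in an alternating knot of our choice. We choose the mirror image of the last non-trivial knot in the pinch sequence, and then the last pinch is not needed. Bands that jump over several strands were already used by Lobb and by Longo, who showed by a rational tangle calculation that they lead in his examples to slice $2$-bridge knots.

\begin{lemma}\label{lem:free}
Let $a,b\in\Z^2$ with $\det(a,b)=\pm1$, and let $J$ be a knot with an alternating diagram of $r\geq1$ crossings. Then surgery along $r$ disjoint bands, each of them non-orientable, turns $T_{a+2rb}$ into $T_a\# J$.
\end{lemma}

\begin{proof}
Let $R=[0,1]\times[-1,1]$, let $L=[0,1]\times\{0\}$, and let $S^1=\mathbb{R}/2\pi\Z$. Identify a neighbourhood of $T_b$ with $R\times S^1$ so that it meets the standard torus in $L\times S^1$ and meets $T_a$ in $L\times\{0\}$. We call the $S^1$ coordinate the height.

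Smooth the crossings of the diagram of $J$ one at a time, always in the way that leaves a single component. This gives a simple closed curve in $S^2$, with $r$ disjoint chords recording the crossings. After deleting a small disc centred on the curve and missing the chords, we may identify what is left of $S^2$ with $R$ and what is left of the curve with $L$. Each chord lies on one side of $L$. Let $x_1<\dots<x_{2r}$ be the endpoints of the chords.

The curve $T_{a+2rb}$ is obtained from $T_a$ by $2r$ Dehn twists along $T_b$. So, with $S^1$ suitably oriented, we may take it to agree with $T_a$ except near each $x_i$. There, travelling from left to right, it climbs once around $S^1$, and we make it vertical near height $\pi$. For each chord $\kappa$ attach the band $\kappa\times[\pi-\varepsilon,\pi+\varepsilon]$. The knot runs upwards along both attaching arcs, so the band is non-orientable.

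After surgery the link misses height $\pi$. It therefore meets $R\times S^1$ in a tangle in the ball $R\times(-\pi,\pi)$, which takes the place of the unknotted arc $L\times\{0\}$ of $T_a$. We project this tangle to $R$, as in Figure~\ref{fig:chords}. A chord $\kappa$ from $x_i$ to $x_j$ contributes two strands. The upper one, at height $\pi-\varepsilon$, joins the pieces of $L$ just to the left of $x_i$ and $x_j$. The lower one, at height $-\pi+\varepsilon$, joins the pieces just to the right. Since $\kappa$ meets $L$ from the same side at both ends, these two strands may be drawn to cross exactly once. Thus we have restored a crossing along every chord, and the projection is that of $J$, cut open at a point.

Every piece of $L$ between consecutive $x_i$ leads to an overcrossing at its right end and to an undercrossing at its left end. So the diagram is alternating, and the tangle is an arc knotted as $J$ or as its mirror image. Reflection in $L\times S^1$ fixes the part of $T_{a+2rb}$ in $R\times S^1$, so reflecting the chords in $L$ mirrors the tangle. One of the two choices gives $T_a\# J$.
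\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.72,
  over/.style={thick,preaction={draw,white,line width=3.5pt}}]
\draw[thick] (0,0)--(7,0);
\draw[dashed] (1,0) arc (180:0:2);
\draw[dashed] (2,0) arc (180:0:1);
\draw[dashed] (3,0) arc (180:360:1.5);
\foreach \i in {1,...,6} \fill (\i,0) circle (2.5pt);
\node[below] at (1,0) {$x_1$};
\node[above] at (6,0) {$x_6$};
\begin{scope}[xshift=8.5cm]
\draw[thick] (1.25,0) arc (180:0:2);
\draw[thick] (2.25,0) arc (180:0:1);
\draw[thick] (3.25,0) arc (180:360:1.5);
\draw[over] (0.75,0) arc (180:0:2);
\draw[over] (1.75,0) arc (180:0:1);
\draw[over] (2.75,0) arc (180:360:1.5);
\draw[thick] (0,0)--(0.75,0) (6.25,0)--(7,0);
\foreach \i in {1,...,5} \draw[thick] (\i+0.25,0)--(\i+0.75,0);
\end{scope}
\end{tikzpicture}
\caption{Three chords in $R$, and the trefoil that results from surgery along the corresponding bands. Before surgery, the knot goes once around $S^1$ at each dot.}\label{fig:chords}
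\end{figure}

We call $p/q$ the \emph{slope} of $(p,q)$. For $v\in\cP$ let $I(v)\subset(0,1)$ be the open interval between the slopes of the parents of $v$.

\begin{lemma}\label{lem:interval}
If $v,w\in\cP$ and the slope of $w$ lies in $I(v)$, then $v$ occurs in the pinch sequence of $w$.
\end{lemma}

\begin{proof}
Let $s,t$ be the parents of $v$. Then $w=\alpha s+\beta t$ for coprime positive integers $\alpha,\beta$, and both are odd because $w\equiv v\pmod 2$. If $(\alpha,\beta)=(1,1)$, then $w=v$. Otherwise, the parents of $w$ are the images of the parents of $(\alpha,\beta)$ under $(x,y)\mapsto xs+yt$. So $w$ pinches to $\alpha's+\beta't$, where $(\alpha',\beta')$ is the non-negative difference of the parents of $(\alpha,\beta)$. Here $\alpha',\beta'$ are again odd, hence positive, and $\alpha'+\beta'<\alpha+\beta$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
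Let $(p,q)\in\cP$ and $m=\lfloor q/p\rfloor$, so that $c=2m+1$. The parents of $(2,c)$ are $(1,m)$ and $(1,m+1)$. By Lemma~\ref{lem:interval}, the pinch sequence of $(p,q)$ ends with $v_1=(2,c)$ and $v_0=(0,1)$.

Suppose that there is a long run. Then $v_{i+c}=v_i+2cb$ for some $i\geq1$, where $b$ is a parent of $v_{i+1}=v_i+2b$, so that $\det(v_i,b)=\pm1$. Let $J$ be the mirror image of $T_{2,c}$, which has an alternating diagram of $c$ crossings. Using $n-i-c$ pinches, then the $c$ bands of Lemma~\ref{lem:free}, and then $i-1$ pinches away from the summand $J$, we pass through the knots
\[
T_{p,q}\ \longrightarrow\ T_{v_{i+c}}\ \longrightarrow\ T_{v_i}\# J\ \longrightarrow\ T_{2,c}\# J .
\]
The last of these is smoothly slice. The $n-1$ bands and a slice disc form a smooth connected non-orientable surface with first Betti number $n-1$. This proves the first assertion.

Let $U\subset(0,1)$ be the union of the intervals $I(v)$ over all $v\in\cP$ that have a long run. By Lemma~\ref{lem:interval}, every pair in $\cP$ with slope in $U$ has a long run. We show that $U$ has measure~$1$.

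Let $x\in(0,1)$ be irrational, with continued fraction convergents $p_k/q_k$, and now put $m=\lfloor 1/x\rfloor$ and $c=2m+1$. The vectors
\[
s=(p_k+p_{k-1},\,q_k+q_{k-1}),\qquad t=(p_k,q_k)
\]
form a basis of $\Z^2$. Their slopes bound a closed interval $I_k$ that contains $x$ and has length at most $q_k^{-2}$. Take $k$ large enough that $I_k\subset(\frac1{m+1},\frac1m)$. Exactly one of $s$, $t$ and $s+t$ is congruent to $(0,1)$ modulo $2$. Call it $a$, and let $b$ be one of $s,t$ that is different from $a$. Then $a\in\cP$ and $\det(a,b)=\pm1$.

For $j\geq1$, the vector $a+2jb$ has parents $a+(2j-1)b$ and $b$, so it pinches to $a+(2j-2)b$. Hence $v=a+2cb$ has a long run. The second coordinates of its parents are at most $(4c+1)q_k$ and $2q_k$. Therefore $I(v)\subset I_k\cap U$ has length at least
\[
\frac{1}{(8c+2)\,q_k^2}\ \geq\ \frac{|I_k|}{8c+2}.
\]
This holds for all large $k$, so $x$ is not a density point of the complement of $U$. By Lebesgue's density theorem, $U$ has measure $1$.

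Finally, let $I\subset(0,1)$ be an interval. By M\"obius inversion, the number of $(p,q)\in\cP$ with $q\leq X$ and $p/q\in I$ is asymptotic to
\[
\frac{|I|X^2}{2}\cdot\frac14\prod_{\ell\text{ odd prime}}(1-\ell^{-2})=\frac{|I|X^2}{\pi^2}.
\]
The open set $U$ contains finite disjoint unions of intervals with total length arbitrarily close to $1$, and the second assertion follows. So does the third, since the number of all coprime pairs $0<p<q\leq X$ is asymptotic to $3X^2/\pi^2$.
\end{proof}

For many knots the bound of Theorem~\ref{thm:smooth} is exact.

\begin{corollary}\label{cor:exact}
If $(p,q)\in\cP$ has a long run and the slopes of $v_n,\dots,v_1$ increase, then $\gamma_4(T_{p,q})=\vartheta(T_{p,q})-1$. For example, if $r\geq3$ then $T_{6r+2,\,10r+3}$ has $\gamma_4=r$ and $\vartheta=r+1$.
\end{corollary}

\begin{proof}
In the terminology of \cite{jvc}, the condition on slopes says that every pinch but the last is positive, while the last pinch, from $(2,c)$ to $(0,1)$, is negative. In this case \cite[Theorem~1.8]{jvc} gives $\upsilon-\sigma/2=n-1$. Here $\sigma$ is the signature and $\upsilon$ is the invariant of Ozsv\'ath, Stipsicz and Szab\'o, who proved that $\gamma_4\geq|\upsilon-\sigma/2|$ \cite[Theorem~1.2]{oss}. In the example, $c=3$ and $v_{j+1}=(2,3)+2j(3,5)$ for $0\leq j\leq r$.
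\end{proof}

\section*{Locally flat counterexamples.}

\begin{theorem}\label{thm:flat}
Every torus knot $T_{p,q}$ has $\gtop(T_{p,q})\leq2$. It bounds a locally flat M\"obius band if
\begin{enumerate}
\item $p$ and $q$ are both odd, or
\item $p$ is even and one of $\pm p/2$ is a square modulo $q$.
\end{enumerate}
If $p$ is even, $q$ is square-free, and neither of $\pm p/2$ is a square modulo $q$, then $\gtop(T_{p,q})=2$.
\end{theorem}

The last assertion is the known linking form obstruction. It shows that the bound $2$ is attained, for instance by $T_{4,5}$. The rest of the theorem answers the three questions above. The knot $T_{10,9}$ bounds a locally flat M\"obius band, since $-5\equiv2^2\pmod 9$. So does $T_{8,q}$ for every odd $q$, although $\gamma_4(T_{8,7})=3$. Indeed, if $2k-1$ is a power of $7$, then $T_{2k,2k-1}$ has $\gtop=1$ and $\gamma_4=k-1$.

We deduce the theorem from a statement about arbitrary knots, which is a partial converse to the obstruction of Murakami and Yasuhara \cite{my} and Gilmer and Livingston \cite{gl}. Say that a non-singular symmetric integer matrix $Q$ \emph{presents} the $\mathbb{Q}/\Z$-valued form $-Q^{-1}$ on its cokernel, and call $Q$ \emph{odd} if it has an odd diagonal entry. By the \emph{linking form} of a knot we mean that of its double branched cover.

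\begin{proposition}\label{prop:form}
If the linking form of a knot $K$ is presented by an odd $h\times h$ matrix $Q$, then $K$ bounds a locally flat connected non-orientable surface in $B^4$ with first Betti number~$h$.
\end{proposition}

We shall find a subsurface of a spanning surface whose boundary has Alexander polynomial~$1$, and replace it by a disc. This technique goes back to Rudolph \cite{rudolph}. It was used for non-orientable surfaces in \cite{fg}, and Lee \cite{lee} has similarly found locally flat M\"obius bands for some knots of low crossing number. The additional observation here is that on a non-orientable surface the integral intersection numbers of the subsurface can be prescribed, so that only the symmetric part of its Seifert form has to be found.

We use four published results.
\begin{enumerate}
\item[(A)] A connected spanning surface $F\subset S^3$ of $K$ has a symmetric form $G_F$ on $H_1(F;\Z)$ that presents the linking form of $K$. It reduces modulo $2$ to the intersection form of $F$. On an orientable subsurface with Seifert matrix $V$ it restricts to $V+V^T$. Adding a small half-twisted band to $F$ adds an orthogonal summand $\form{\pm1}$, with either sign available (Gordon and Litherland \cite{goli}).
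\item[(B)] Two symmetric integer forms of odd determinant that present isomorphic linking forms become isometric after adding summands $\form{\pm1}$ to each (Kneser and Puppe \cite{kp}; see also \cite{durfee}).
\item[(C)] An automorphism of the first integral homology of a closed non-orientable surface is induced by a homeomorphism if it preserves the mod $2$ intersection form (McCarthy and Pinkall \cite{mp}; Gadgil and Pancholi \cite{gp}).
\item[(D)] A knot with Alexander polynomial $1$ bounds a locally flat disc in $B^4$ (Freedman \cite[Theorem~11.7B]{fq}).
\end{enumerate}

Let $F$ be a compact connected non-orientable surface with one boundary component, which we orient. Then $[\partial F]=2w$ for a unique class $w\in H_1(F;\Z)$, namely the sum of the suitably oriented cores of a full system of crosscaps. The class $w$ is primitive. It is also \emph{characteristic}, meaning that $w\cdot x\equiv x\cdot x\pmod2$ for all $x$.

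\begin{lemma}\label{lem:curves}
Suppose that $H_1(F;\Z)=N\oplus M$, where the summands are orthogonal modulo $2$ and the $N$-component of $w$ is primitive. Suppose that $M$ has a basis $a_1,b_1,\dots,a_k,b_k$ that is symplectic modulo $2$. Then these classes are represented by simple closed curves such that $a_i$ meets $b_i$ transversely in one point and there are no other intersections.
\end{lemma}

\begin{proof}
Write $w=w_N+w_M$, and let $h\geq1$ be the rank of $N$. The mod $2$ form on $M$ is non-degenerate and alternating, and $w_M$ is characteristic for it, so $w_M\in2M$. Choose a homomorphism $\phi\colon N\to\Z$ with $\phi(w_N)=1$, and replace $N$ by $\{x+\phi(x)w_M: x\in N\}$. This does not change $N$ modulo $2$, and now $w\in N$.

The surface $F$ is the boundary sum of a non-orientable surface with first Betti number $h$ and an orientable surface of genus $k$. This gives a second splitting $H_1(F;\Z)=N_0\oplus M_0$. Here $w\in N_0$, and $M_0$ has a basis of standard curves that intersect in the required pattern.

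The mod $2$ forms on $N_0$ and $N$ are non-degenerate, non-alternating and of rank $h$, so they are isometric. An isometry preserves the characteristic vector, which is $w$ modulo $2$ on both sides. In integral bases of $N_0$ and $N$ that begin with $w$, its matrix therefore has the form $\left(\begin{smallmatrix}1&*\\0&A\end{smallmatrix}\right)$. Since $GL_{h-1}(\Z)\to GL_{h-1}(\Z/2)$ is onto, it lifts to an isomorphism $N_0\to N$ that fixes $w$. Extend this by sending the standard basis of $M_0$ to the given basis of $M$. We obtain an automorphism of $H_1(F;\Z)$ that fixes $w$ and preserves the mod $2$ form.

Let $\widehat F$ be $F$ capped off by a disc. The automorphism descends to $H_1(\widehat F;\Z)=H_1(F;\Z)/2\Z w$, and by (C) it is induced by a homeomorphism, which we may take to be smooth. Isotope the images of the standard curves off the disc. They intersect in the required pattern, and they represent the $a_i$ and $b_i$ up to multiples of $2w$.

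Pushing a finger of one curve across the disc, along an arc that otherwise misses the curves, changes its class in $H_1(F;\Z)$ by $\pm2w$. The complement of the curves is connected and non-orientable, so such arcs exist and both signs occur. Finitely many finger moves correct all the classes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
Let $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and write all forms as dot products. We first note that
\begin{equation}\label{eq:odd}
Q\oplus\form{1}\oplus\form{-1}\cong Q\oplus H .
\end{equation}
To see this, let $f_\pm$ generate $\form{\pm1}$, put $f=f_++f_-$, and choose $z$ of odd square in the lattice of $Q$. Then $f$ and $f_++z$ span a copy of $H$. Its orthogonal complement is the image of the lattice of $Q$ under the isometric embedding $x\mapsto x-(x\cdot z)f$.

By (A), (B) and \eqref{eq:odd}, adding half-twisted bands to any spanning surface of $K$ gives a non-orientable spanning surface $F'$ with
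\[
G_{F'}\oplus\form{1}\cong Q\oplus H^{\oplus(k-1)}
\]
for some $k$. Form $F$ by adding three more half-twisted bands, whose cores $e_1,e_2,e_3$ have squares $1,1,-1$. Orient them so that $w-e_1-e_2-e_3\in H_1(F';\Z)$. The vectors $u=e_1-e_3$ and $e_2+e_3$ span a copy of $H$, whose complement in the span of the $e_i$ is $\form{1}$. So there is a $G_F$-orthogonal splitting
\[
H_1(F;\Z)=N\oplus M,\qquad N\cong Q,\qquad M\cong H^{\oplus k},
\]
and $u\in M$ satisfies $u\cdot u=0$ and $u\cdot w=2$.

Next we make the $N$-component $w_N$ of $w$ primitive. It is characteristic for the odd form $N$, so it has an odd coordinate in any basis. Hence there is $y\in N$ such that $w_N+4y$ has a coordinate equal to $\pm1$. The Eichler transformation
\[
E(x)=x+2(x\cdot u)\,y-2(x\cdot y)\,u-2(y\cdot y)(x\cdot u)\,u
\]
is an isometry of $G_F$, since $u\cdot u=u\cdot y=0$. The $N$-component of $E(w)$ is $w_N+4y$. So, after replacing $N$ and $M$ by their images under $E^{-1}$, we may assume that $w_N$ is primitive.

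Apply Lemma~\ref{lem:curves} to a basis of $M$ in which $G_F$ has matrix $H^{\oplus k}$. The resulting curves have even squares, so they are two-sided, and a regular neighbourhood of each pair $a_i\cup b_i$ is a punctured torus. Join these tori by $k-1$ bands in the interior of $F$. This gives an orientable subsurface $S$ of genus $k$ with connected boundary.

Let $V$ be the Seifert matrix of $S$ in the basis $a_1,b_1,\dots,a_k,b_k$. Then $V+V^T=H^{\oplus k}$. The matrix $V-V^T$ is the intersection matrix of the curves, so it is a block sum of matrices $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Thus $V$ is a block sum of copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and its transpose, and $\det(V-tV^T)=t^k$. By (D), the knot $\partial S$ bounds a locally flat disc in $B^4$.

Push $F\setminus\operatorname{int}S$ into a collar of $S^3$ to form a cobordism from $K$ to $\partial S$, and cap it off with this disc. The resulting surface has first Betti number $b_1(F)-2k=h$. It is non-orientable, because $F$ is its connected sum with a closed orientable surface.
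\end{proof}

\begin{corollary}\label{cor:cyclic}
If the double branched cover of $K$ has cyclic first homology, then $K$ bounds a locally flat punctured Klein bottle.
\end{corollary}

\begin{proof}
The group has odd order $d$, and a generator has self-linking $r/d$ with $r$ prime to $d$. Choose $\eta=\pm1$ with $\eta d\equiv1\pmod4$. For an odd prime $\ell$ not dividing $d$, quadratic reciprocity gives
\[
\left(\frac{-\eta d}{\ell}\right)=\left(\frac{-1}{\ell}\right)\left(\frac{\ell}{d}\right).
\]
By Dirichlet's theorem we may choose $\ell\equiv-\eta r\pmod d$ in the class modulo $4$ that makes this product equal to $1$. Then $\ell\delta-\beta^2=\eta d$ for some integers $\beta,\delta$. The matrix $Q=\left(\begin{smallmatrix}\ell&\beta\\ \beta&\delta\end{smallmatrix}\right)$ is odd, and its cokernel has order $d$. The second basis vector has self-linking $-\eta\ell/d\equiv r/d\pmod 1$, so it generates the cokernel. Hence $Q$ presents the linking form, and Proposition~\ref{prop:form} applies.
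\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The double branched cover of $T_{p,q}$ is the Brieskorn manifold $\Sigma(2,p,q)$. If $p$ and $q$ are odd it is a homology sphere, and Proposition~\ref{prop:form} applies with $Q=(1)$.

If $p$ is even, its first homology is $\Z/q$, and some generator has self-linking $\pm p/(2q)$ \cite[Section~5]{bkst}. So $\gtop\leq2$ by Corollary~\ref{cor:cyclic}. The linking form is presented by one of the odd matrices $(\pm q)$ exactly when one of $\pm p/2$ is a square modulo $q$. In that case Proposition~\ref{prop:form} gives a M\"obius band.

Conversely, if a knot of square-free determinant $q$ bounds a locally flat M\"obius band, then its linking form is presented by one of $(\pm q)$; see \cite{my} or \cite[Corollary~3 and Section~9]{gl}.
\end{proof}

\section*{What remains.}

Theorem~\ref{thm:flat} shows that $\vartheta-\gtop$ is unbounded, but our smooth construction saves only one band. Corollary~\ref{cor:exact} shows that a long run does not in general allow more. We have not settled Longo's question \cite{longo} of whether $\vartheta-\gamma_4$ is unbounded, or even whether it can equal $2$. Nor have we found a smooth counterexample whose smaller parameter is odd.

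\begin{thebibliography}{99}

\bibitem{batson} J.~Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. \textbf{21} (2014), 423--436.

\bibitem{bkst} F.~Binns, S.~Kang, J.~Simone, and P.~Tru\"ol, \emph{On the nonorientable four-ball genus of torus knots}, Algebr. Geom. Topol. \textbf{25} (2025), 2209--2251.

\bibitem{durfee} A.~H. Durfee, \emph{Bilinear and quadratic forms on torsion modules}, Adv. Math. \textbf{25} (1977), 133--164.

\bibitem{fg} P.~Feller and M.~Golla, \emph{Non-orientable slice surfaces and inscribed rectangles}, arXiv:2003.01590.

\bibitem{fq} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{gp} S.~Gadgil and D.~Pancholi, \emph{Homeomorphisms and the homology of non-orientable surfaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{115} (2005), 251--257.

\bibitem{gl} P.~M. Gilmer and C.~Livingston, \emph{The nonorientable four-genus of knots}, J. Lond. Math. Soc. (2) \textbf{84} (2011), 559--577.

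\bibitem{goli} C.~McA. Gordon and R.~A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem{jvc} S.~Jabuka and C.~A. Van~Cott, \emph{On a nonorientable analogue of the Milnor conjecture}, arXiv:1809.01779.

\bibitem{kp} M.~Kneser and D.~Puppe, \emph{Quadratische Formen und Verschlingungsinvarianten von Knoten}, Math. Z. \textbf{58} (1953), 376--384.

\bibitem{lee} S.-J. Lee, \emph{Smooth and topological nonorientable four-genera of low-crossing knots}, arXiv:2611.04243.

\bibitem{lobb} A.~Lobb, \emph{A counterexample to Batson's conjecture}, arXiv:1906.00799.

\bibitem{longo} V.~Longo, \emph{An infinite family of counterexamples to Batson's conjecture}, arXiv:2011.00122.

\bibitem{mp} J.~D. McCarthy and U.~Pinkall, \emph{Representing homology automorphisms of nonorientable surfaces}, Max-Planck-Institut preprint, 1985.

\bibitem{my} H.~Murakami and A.~Yasuhara, \emph{Four-genus and four-dimensional clasp number of a knot}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3693--3701.

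\bibitem{oss} P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017), 5137--5181.

\bibitem{rudolph} L.~Rudolph, \emph{Some topologically locally-flat surfaces in the complex projective plane}, Comment. Math. Helv. \textbf{59} (1984), 592--599.

\bibitem{sinha} S.~Sinha, \emph{The non-orientable four-ball genus of a new infinite family of torus knots}, arXiv:2507.12606.

\end{thebibliography}
\end{document}
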